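\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Fb}{\overline{F}}
\newcommand{\mb}{\overline{m}}

\title{Heavy traffic scaling limits for least attained service queues\\ and optimal scheduling with unknown processing times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a single server queue with renewal arrivals and i.i.d.\ processing times of finite variance that are unknown to the scheduler. For the least attained service (LAS) policy, we prove a functional heavy traffic limit theorem for the queue length and for the measure that records the attained services. The queue length has a nonzero continuous limit, jointly with the input, if and only if the processing time distribution is in the domain of attraction of an extreme value law with index $\xi<1/2$. The limit at time $t$ is $\sum_j\ell_j(s_j^+)^\gamma$, where $\gamma=1/(1-\xi)$ and $\ell_j,s_j$ are the lengths and slopes of the faces of the convex minorant of a Brownian motion on $[0,t]$.

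For these distributions we then find the smallest limit achievable by any policy that does not use the processing times. It is the same functional with exponent $\gamma\vee1$, and one sequence of policies attains it at all times simultaneously. LAS attains it for every regularly varying tail of index $-\alpha<-2$. In that case the limit is exactly $\alpha^{\alpha/(\alpha-1)}$ times the limit under the shortest remaining processing time (SRPT) policy. The proofs build on the synchronization of truncated workloads that Banerjee, Budhiraja and Puha found for SRPT.
\end{abstract}

\noindent\emph{MSC2020:} 60K25, 60F17, 90B36, 60G70.\\
\emph{Keywords:} heavy traffic, least attained service, foreground-background, convex minorant, extreme value theory, measure valued processes, Gittins index.

\section{Introduction}

We consider a single server queue in which the processing time of a job is revealed only when the job departs. The scheduler does see the \emph{age} of each job, that is, the service it has received so far. The least attained service (LAS) policy, also called foreground-background, divides the server equally among the jobs of smallest age. It needs no knowledge of the processing time distribution. When that distribution has a decreasing hazard rate, LAS stochastically minimizes the queue length among policies that do not use the processing times \cite{RS}. The survey \cite{NW} covers its history and applications.

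Functional heavy traffic limits are known for first-in-first-out \cite{IW}, preemptive last-in-first-out \cite{Limic}, earliest deadline first \cite{DLS}, processor sharing \cite{Gromoll} and SRPT \cite{GKP,Puha,BBP}. The results for LAS concern the stationary queue with Poisson arrivals; see \cite{BG} and the references in \cite{NW}. The most general are those of Kamphorst and Zwart \cite{KZ}. They determine the heavy traffic behavior of the stationary sojourn time and show that extreme value theory governs it. To our knowledge, no process level limit has been available for the LAS queue length outside the exponential case, where all nonidling policies that ignore processing times give the same law.

We obtain this limit for renewal arrivals. Let $m$ be the mean residual life function of a processing time $v$, and choose $c^r$ so that $\lambda^r r\,\E(v-c^r)^+=1$, where $\lambda^r$ is the arrival rate. Theorem \ref{thm:las} shows that the LAS queue length $q$ satisfies
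\begin{equation}\label{eq:intro}
\frac{m(c^r)}{r}\,q(r^2\cdot)\Rightarrow Q_\gamma,\qquad Q_\gamma(t)=\int_0^t\big(S_t(s)^+\big)^\gamma ds .
\end{equation}
Here $S_t$ is the slope of the convex minorant on $[0,t]$ of the Brownian limit of the net input. The exponent $\gamma\in(0,2)$ is determined by the extreme value index of $v$, so heavy, light and bounded tails are covered together. Only for $\gamma=1$ is the limit a reflected Brownian motion. Theorem \ref{thm:nec} shows that the extreme value condition is also necessary.

The second question we answer is how small the limit can be made without knowing the processing times. With Poisson arrivals, the Gittins policy minimizes the stationary mean queue length \cite{Gittins,AAR,SH}. Its monotonic version is optimal in heavy traffic under tail conditions \cite{SGH21}. Hong and Scully \cite{HS} prove heavy traffic optimality of the Gittins policy for renewal arrivals whose mean residual interarrival time is bounded. These results concern stationary means. Theorems \ref{thm:finite} and \ref{thm:opt} give a comparison of entire sample paths, identify the optimal limit process, and say exactly when LAS attains it. For regularly varying tails LAS always does, with no condition on the hazard rate. Corollary \ref{cor:srpt} then gives the exact price of not knowing the processing times.

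All our queues start empty. We do not treat heavy traffic limits with infinite variance, or the convergence of stationary distributions.

\subsection{Methodology}

The starting point is the method of Banerjee, Budhiraja and Puha \cite{BBP} for SRPT. They truncate the workload at levels where the discarded load is of order $1/r$. All the truncated workloads are then reflections of one Brownian motion with different drifts, and the queue length is recovered from them by integration by parts. A related identity was found by Scully, Grosof and Harchol-Balter \cite{SGH20}.

For LAS the natural truncation replaces $v$ by $v\wedge x$, as in the classical analysis of Schrage \cite{Schrage}. The synchronization persists. However, the truncated workloads no longer determine the queue length by a pathwise linear formula. We use their busy periods instead. A job of size $x$ is present exactly when it arrived during the current busy period of the workload truncated at $x$. The length of that busy period so far is asymptotically the derivative of the Skorohod map in the drift, which also appears in the tail asymptotics of \cite{BBP}. As a function of the drift, this derivative encodes the convex minorant. A supermartingale estimate shows that very young jobs are negligible.

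For a general policy we return to integration by parts. A suitable mixture of truncated workloads assigns each job a weight with conditional mean at most about one, and with uniformly exponential tails. This gives the lower bound. A discretization of the monotonic Gittins policy of \cite{SGH21} attains it.

\subsection{Organization}

Section \ref{sec:frame} describes the model and the scaling, and Section \ref{sec:main} states the results. Section \ref{sec:prelim} collects facts on regular variation and convex minorants. The proofs are in Section \ref{sec:proofs}.

\subsection{Notation}

The space $\mathcal M$ of finite measures on $[0,\infty)$ carries the weak topology. We metrize it by the supremum of $|\langle f,\nu\rangle-\langle f,\nu'\rangle|$ over $1$-Lipschitz $f$ with $|f|\le1$. The symbol $\Rightarrow$ denotes convergence in distribution in the Skorohod space on $[0,\infty)$. For $f(0)=0$ we put $f(0-)=0$ and $\Gamma[f](t)=f(t)-\inf_{s\le t}f(s)$. The identity function is $\iota$. A \emph{dyadic} number is one of $2,4,8,\dots$. Constants $c,C>0$ may change from line to line. They may depend on the model and on a time horizon $T$, but not on $r$.

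\section{Mathematical framework}\label{sec:frame}

\subsection{Queues and policies}

The processing times $v_1,v_2,\dots$ are i.i.d.\ copies of $v>0$, with distribution $F$ and finite mean $\mu$. Write $\Fb=1-F$ and $x_F=\sup\{x:\Fb(x)>0\}\le\infty$. Jobs arrive to an initially empty queue at times $0<A_1<A_2<\cdots$, which are independent of the processing times. Let $E(t)=\#\{i:A_i\le t\}$.

A policy $\pi$ specifies the ages $a_i(t)\in[0,v_i]$. These are nondecreasing, vanish until $A_i$, and have a sum that grows at rate at most one. Job $i$ is \emph{present} at $t$ if $A_i\le t$ and $a_i(t)<v_i$. The number of jobs present is $q^\pi(t)$, and $q(t)$ is this number under LAS.

A policy is \emph{blind} if it learns about processing times only by observing ages and departures. It may use $F$, the arrival times and independent randomization. We need only the following standard consequence, which the reader may take as the definition.
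\begin{itemize}
\item[(B)] At every arrival or departure epoch, given the information available then, the processing times of the jobs present are independent. A job of age $a$ has the law of $v$ given $v>a$.
\end{itemize}

\subsection{Heavy traffic conditions}

Except in Theorem \ref{thm:finite}, we consider queues indexed by $r=1,2,\dots$ with a common $F$ such that $\E v^2<\infty$. In the $r$-th queue the interarrival times $\tau_i=A_i-A_{i-1}$, where $A_0=0$, are i.i.d.\ with mean $1/\lambda^r$. Their squares are uniformly integrable over $r$, and their variances converge to some $\sigma_A^2\ge0$. We assume that
\[
\kappa^r:=r(\lambda^r\mu-1)\to\kappa\in\mathbb R,\qquad \sigma^2:=\lambda\big(\operatorname{Var}(v)+\sigma_A^2\big)>0,\qquad\text{where }\lambda=1/\mu .
\]
We omit $r$ from unscaled quantities. By the functional central limit theorem \cite{Whitt}, $E(r^2\cdot)/r^2\Rightarrow\lambda\iota$ and
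\begin{equation}\label{eq:fclt}
X^r:=\frac1r\sum_{i\le E(r^2\cdot)}v_i-r\iota\ \Rightarrow\ X,
\end{equation}
where $X$ is a Brownian motion started at $0$ with drift $\kappa$ and variance $\sigma^2$.

\subsection{Scaling}

For $0\le x<x_F$ let
\[
u(x)=\E(v-x)^+,\qquad m(x)=\frac{u(x)}{\Fb(x)},\qquad \mb(x)=\sup_{a\le x}m(a).
\]
The function $u$ is a decreasing continuous bijection from $[0,x_F)$ onto $(0,\mu]$. Let $\chi$ be its inverse, extended by $\chi(0)=x_F$ and $\chi(s)=0$ for $s>\mu$. Define
\[
\vp(s)=\Fb(\chi(s))\quad(s>0),\qquad \vp(0)=0 .
\]
Thus $\vp(s)$ is the fraction of jobs affected by the truncation that removes mean work $s$ per job. It is nondecreasing, left continuous, and positive for $s>0$. Moreover $\chi(s)=\int_s^\mu ds'/\vp(s')$ for $0<s\le\mu$. Our tail condition is the following.
\begin{itemize}
\item[(R)] $\vp$ is regularly varying at $0$ with index $\gamma\in(0,2)$.
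\end{itemize}
By Lemma \ref{lem:rv}, (R) says that $F$ is in the domain of attraction of the extreme value law with index $\xi=1-1/\gamma<1/2$.

For large $r$ put
\[
\eps_r=\frac1{\lambda^r r},\qquad x^r(y)=\chi(y\eps_r),\qquad c^r=x^r(1),\qquad b_r=\frac r{m(c^r)}=\lambda^rr^2\vp(\eps_r).
\]
The \emph{mark} of a job of age $a$ is $u(a)/\eps_r$. It exceeds $y$ exactly when $a<x^r(y)$. Under LAS we define
\[
Q^r(t)=\frac{q(r^2t)}{b_r},\qquad \Z^r(t)=\frac1{b_r}\sum_{i\text{ present at }r^2t}\delta_{u(a_i(r^2t))/\eps_r}.
\]

\section{Main results}\label{sec:main}

\subsection{The limit process}

Let $S_t(s)$, $0<s<t$, be the right derivative of the greatest convex minorant of $X$ on $[0,t]$. For $\gamma\in(0,2)$ define $Q_\gamma$ by \eqref{eq:intro}, and define the measure $\Z_\gamma(t)$ by
\[
\langle f,\Z_\gamma(t)\rangle=\int_0^t f\big(S_t(s)^+\big)\big(S_t(s)^+\big)^\gamma ds .
\]
By Lemma \ref{lem:limit}, both processes are finite and continuous. For fixed $t$, the minorant almost surely consists of countably many linear faces \cite{Groeneboom,PUB}. If these have lengths $\ell_j$ and slopes $s_j$, then
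\[
\Z_\gamma(t)=\sum_{j:\,s_j>0}\ell_js_j^\gamma\,\delta_{s_j}.
\]

For $y\ge0$ let $W_y=\Gamma[X-y\iota]$. Let $B_y(t)$ be the Lebesgue measure of $\{s:S_t(s)>y\}$. Then $t-B_y(t)$ is the last minimizer of $X-y\iota$ on $[0,t]$, and
\begin{equation}\label{eq:WB}
W_y(t)=\max_{0\le\ell\le t}\big[X(t)-X(t-\ell)-y\ell\big]=\int_0^t(S_t(s)-y)^+ds=\int_y^\infty B_z(t)\,dz .
\end{equation}
In particular $Q_1=W_0$ is the limiting workload.

\subsection{Limits for the LAS queue}

\begin{theorem}\label{thm:las}
Assume {\rm(R)}. Then $(X^r,\Z^r,Q^r)\Rightarrow(X,\Z_\gamma,Q_\gamma)$.
\end{theorem}

The next theorem shows that (R) cannot be weakened, whatever normalization is used.

\begin{theorem}\label{thm:nec}
Suppose that $(X^r,q(r^2\cdot)/b_r')\Rightarrow(X,Q)$ for some constants $b'_r>0$. Suppose also that $Q$ is continuous and is not almost surely the zero process. Then {\rm(R)} holds.
\end{theorem}

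For example, there is no such limit for deterministic or geometric processing times. Theorems \ref{thm:las} and \ref{thm:nec} are proved in Sections \ref{sec:pflas} and \ref{sec:pfnec}.

\begin{remark}
The law of the limit is explicit at an independent exponential time $\mathbf e$ of rate $\varrho$. By \cite[Corollary 2]{PUB}, the lengths and increments of the faces on $[0,\mathbf e]$ form a Poisson process with intensity $e^{-\varrho\ell}\ell^{-1}d\ell\,\PP(X(\ell)\in dx)$. Apply Campbell's formula, substitute $x=\ell y$ and integrate out $\ell$. For $\theta\ge0$ this gives
\[
-\log\E e^{-\theta Q_\gamma(\mathbf e)}=\int_0^\infty\bigg[\frac1{\sqrt{(y-\kappa)^2+2\sigma^2\varrho}}-\frac1{\sqrt{(y-\kappa)^2+2\sigma^2(\varrho+\theta y^\gamma)}}\bigg]dy .
\]
\end{remark}

\subsection{Optimal blind scheduling}\label{sec:policy}

Let $\check\vp$ be the greatest convex minorant of $\vp$ on $[0,\mu]$. Since $\vp$ is lower semicontinuous, $\check\vp$ is continuous and the contact set $\mathcal C=\{\vp=\check\vp\}$ is closed. The set $\mathcal C$ contains $0$ and $\mu$, and $\check\vp$ is affine on each gap of $\mathcal C$. Also $\check\vp$ is strictly increasing, because $\vp$ is nondecreasing and positive on $(0,\mu]$.

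Fix $\eta\in(0,1/4]$ and put $s_0=\mu$. Given $s_k>0$, let $s_{k+1}$ be the least $s\in\mathcal C$ with $\check\vp(s)\ge\check\vp(s_k)/(1+\eta)$, provided that this point is smaller than $s_k$. Otherwise let $s_{k+1}$ be the largest point of $\mathcal C$ below $s_k$. Stop if $s_{k+1}=0$.

A job is at \emph{level} $k$ if its age lies in $[\chi(s_k),\chi(s_{k+1}))$. The policy $\pi_\eta$ preemptively serves the earliest arrival in the lowest occupied level. It depends only on $F$ and $\eta$.

\begin{theorem}\label{thm:finite}
Let $F$ have finite mean, and let the arrival times be arbitrary and independent of the processing times. Let $\pi$ be a blind policy, $n\ge1$ and $\Lambda\ge1$. With probability at least $1-6ne^{-\Lambda}$,
\[
q^{\pi_\eta}(t)\le(1+9\eta)\,q^\pi(t)+11\Lambda/\eta\qquad\text{for all }t<A_{n+1}.
\]
\end{theorem}

In heavy traffic we take $\eta_r=1/\log r$ for large $r$, and write
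\[
\overline Q^{r,\pi}(t)=\frac{\mb(c^r)}r\,q^\pi(r^2t),\qquad \overline Q^{r,*}=\overline Q^{r,\pi_{\eta_r}} .
\]
We call blind policies $\pi^r$ \emph{asymptotically optimal} if $\sup_{t\le T}|\overline Q^{r,\pi^r}(t)-\overline Q^{r,*}(t)|\to0$ in probability for every $T$. Part (b) below justifies the name.

\begin{theorem}\label{thm:opt}
Assume {\rm(R)}.
\begin{itemize}
\item[(a)] $(X^r,\overline Q^{r,*})\Rightarrow(X,Q_{\gamma\vee1})$.
\item[(b)] For all blind policies $\pi^r$ and all $T$, $\ \sup_{t\le T}\big(\overline Q^{r,*}(t)-\overline Q^{r,\pi^r}(t)\big)^+\to0$ in probability.
\item[(c)] LAS is asymptotically optimal if and only if $m(c^r)/\mb(c^r)\to1$. This always holds when $\gamma>1$ and never holds when $\gamma<1$.
\end{itemize}
\end{theorem}

Theorems \ref{thm:finite} and \ref{thm:opt} are proved in Sections \ref{sec:pffinite} and \ref{sec:pfopt}. The table gives three examples.
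\begin{center}
\begin{tabular}{llll}
Distribution & $\gamma$ & Order of the LAS queue length & LAS optimal\\\hline
Pareto, $\alpha>2$ & $\alpha/(\alpha-1)$ & $r^{(\alpha-2)/(\alpha-1)}$ & yes\\
$\Fb(x)=e^{-x^k}$ & $1$ & $r(\log r)^{1-1/k}$ & if and only if $k\le1$\\
Uniform & $1/2$ & $r^{3/2}$ & no
\end{tabular}
\end{center}

\subsection{The price of not knowing the processing times}

\begin{corollary}\label{cor:srpt}
Let $F$ be continuous, let $\Fb$ be regularly varying with index $-\alpha<-2$, and let $\sigma_A>0$. Then, with $\gamma=\alpha/(\alpha-1)$,
\[
q(r^2\cdot)/b_r\Rightarrow Q_\gamma,\qquad q^{\rm SRPT}(r^2\cdot)/b_r\Rightarrow\alpha^{-\alpha/(\alpha-1)}Q_\gamma ,
\]
and LAS is asymptotically optimal among blind policies.
\end{corollary}

Thus the two queue length processes have the same limit law up to a constant factor, although LAS uses no information on job sizes.

\section{Preliminaries}\label{sec:prelim}

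\subsection{Regular variation}

We use Karamata's theorem, Potter's bounds and the uniform convergence theorem as stated in \cite[Sections 1.2 and 1.5]{BGT}.

\begin{lemma}\label{lem:rv}
\begin{itemize}
\item[(a)] For $\gamma\in(0,2)$, condition {\rm(R)} holds with index $\gamma$ if and only if $F$ is in the max-domain of attraction with index $\xi=1-1/\gamma$.
\item[(b)] Assume {\rm(R)} and fix $\beta\in(\gamma\vee1,2)$. For $z\ge1$ and $0<s\le\mu$,
\[
\vp(zs)\le Cz^\beta\vp(s),\qquad \vp(s)\ge\check\vp(s)\ge cs^\beta,\qquad s\chi(s)\le C .
\]
In particular $b_r\ge cr^{2-\beta}$.
\item[(c)] Assume {\rm(R)} and put $M(s)=\mb(\chi(s))$. As $s\to0$, $\check\vp(s)\sim s/M(s)$, and this function is regularly varying with index $\gamma\vee1$. If $\gamma>1$, then $M(s)\sim m(\chi(s))$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use the classical description of the three domains \cite[Section 3.3]{EKM}. If $\xi>0$, then $\Fb$ is regularly varying with index $-\alpha=-1/\xi$. So $u$ has index $1-\alpha$, and $\vp$ has index $\alpha/(\alpha-1)$. If $\xi<0$, then $\Fb(x_F-\cdot)$ is regularly varying at $0$ with index $\alpha=-1/\xi$. So $u(x_F-\cdot)$ has index $\alpha+1$, and $\vp$ has index $\alpha/(\alpha+1)$. If $\xi=0$, then $\Fb(x+wm(x))/\Fb(x)\to e^{-w}$ as $x\uparrow x_F$, locally uniformly in $w$. Integrating in $w$ gives $u(x+wm(x))/u(x)\to e^{-w}$, so $\vp$ has index $1$.

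Conversely, assume (R) and let $x=\chi(s)$. As $s\to0$,
\[
\frac{\chi(zs)-x}{m(x)}=\int_z^1\frac{\vp(s)}{\vp(ws)}\,dw\to\int_z^1w^{-\gamma}dw,\qquad \frac{\Fb(\chi(zs))}{\Fb(x)}\to z^\gamma .
\]
By monotonicity, $\Fb(x+wm(x)/\gamma)/\Fb(x)\to(1+\xi w)^{-1/\xi}$ whenever $1+\xi w>0$, with the limit read as $e^{-w}$ if $\xi=0$. This is the criterion of \cite[Theorem 1.1.6]{dHF} for the domain of attraction.

(b) The first inequality is Potter's bound, since $\vp$ is bounded above and below away from the origin. Taking $zs=\mu$ gives $\vp(s)\ge cs^\beta$. The right side is convex, so it also bounds $\check\vp$ from below. Finally $\chi(s)=\int_s^\mu ds'/\vp(s')\le Cs^{1-\beta}$.

(c) We have $M(s)=\sup_{s\le s'\le\mu}s'/\vp(s')$, and $s/\vp(s)=m(\chi(s))$ has index $1-\gamma$. If $\gamma>1$, then $M(s)\sim s/\vp(s)$ by \cite[Theorem 1.5.3]{BGT}. If $\gamma\le1$ and $z>1$, the uniform convergence theorem gives
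\[
\sup_{s\le s'\le zs}\frac{s'}{\vp(s')}\le(1+o(1))\frac{zs}{\vp(zs)}\le(1+o(1))M(zs).
\]
Hence $M$ is slowly varying. In both cases $1/M$ is nondecreasing and has index $\gamma_*-1$, where $\gamma_*=\gamma\vee1$.

Convexity and $\check\vp(0)=0$ give $\check\vp(s)\le s/M(s)$. For the lower bound, the function $J(s)=\int_0^sds'/M(s')$ is convex. It satisfies $J(s)\le s/M(s)\le\vp(s)$ and $\gamma_*J(s)\sim s/M(s)$. This settles the case $\gamma_*=1$.

If $\gamma_*>1$, let $0<\theta<\gamma_*$. Choose $\bar s$ with $\theta J\le\vp$ on $[0,\bar s]$. Since $M(0+)=\infty$, we can choose $\underline s<\bar s$ with $\theta/M(\underline s)\le1/M(\bar s)$. The function $\theta\int_0^sds'/M(s'\wedge\underline s)$ is convex. It is at most $\theta J\le\vp$ on $[0,\bar s]$, and at most $s/M(\bar s)\le\vp(s)$ on $[\bar s,\mu]$. So $\check\vp\ge\theta J$ near $0$. Let $\theta\uparrow\gamma_*$.
\end{proof}

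\subsection{Convex minorants}

\begin{lemma}\label{lem:limit}
Let $\gamma\in(0,2)$. Almost surely, $\sup_{t\le T}\Z_\gamma(t)(K,\infty)\to0$ as $K\to\infty$ for every $T$, and $\Z_\gamma$ has continuous paths in $\mathcal M$.
\end{lemma}

\begin{proof}
Choose $\theta<1/2$ with $1/(1-\theta)>\gamma$. Let $H$ be the $\theta$-H\"older constant of $X$ on $[0,T]$. The maximum in \eqref{eq:WB} is nonnegative and is attained at $B_y(t)$. So $yB_y(t)\le HB_y(t)^\theta$, that is, $B_y(t)\le(H/y)^{1/(1-\theta)}$. The first claim follows on summing $\Z_\gamma(t)(y,2y]\le(2y)^\gamma B_y(t)$ over dyadic $y$.

The function $W_y(t)$ is continuous in $t$ and convex in $y$, with right derivative $-B_y(t)$. Hence $t_n\to t$ implies $B_y(t_n)\to B_y(t)$ for all but countably many $y>0$. It follows that
\[
\langle f,\Z_\gamma(t)\rangle=\int_0^\infty\big(y^\gamma f(y)\big)'B_y(t)\,dy
\]
is continuous in $t$ for smooth $f$ with compact support in $(0,\infty)$. Together with the first claim and the bound $\Z_\gamma(t)[0,y]\le y^\gamma t$, this gives weak continuity.
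\end{proof}

The time of a minimum is not a continuous function of the path. The next lemma gives a substitute that is uniform in $t$.

\begin{lemma}\label{lem:sandwich}
Let $y\ge\zeta>0$. Let $f$ be right continuous with left limits, with $f(0)=0$ and $|f-(X-y\iota)|\le\epsilon$ on $[0,T]$. If $0\le\ell\le t\le T$ and $f((t-\ell)-)=\inf_{s\le t}f(s)$, then
\[
B_{y+\zeta}(t)-4\epsilon/\zeta\le\ell\le B_{y-\zeta}(t)+4\epsilon/\zeta .
\]
\end{lemma}

\begin{proof}
We have $X(t)-X(t-\ell)-y\ell\ge\Gamma[f](t)-2\epsilon\ge W_y(t)-4\epsilon$. By \eqref{eq:WB}, therefore,
\[
W_{y\mp\zeta}(t)\ge W_y(t)-4\epsilon\pm\zeta\ell .
\]
It also follows from \eqref{eq:WB} that $W_{y-\zeta}-W_y\le\zeta B_{y-\zeta}$ and $W_y-W_{y+\zeta}\ge\zeta B_{y+\zeta}$. Combining these inequalities proves the lemma.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Truncated workloads and their busy periods}

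For $x\in[0,\infty]$ and a policy $\pi$ define
\[
U^\pi_x(t)=\sum_{i\le E(t)}\big(v_i\wedge x-a_i(t)\big)^+,\qquad U_x=\Gamma\Big[\sum_{i\le E(\cdot)}v_i\wedge x-\iota\Big].
\]
The process $U_x^\pi$ has the same jumps as $U_x$ and decreases at rate at most one. Hence
\begin{equation}\label{eq:min}
U_x^\pi\ge U_x .
\end{equation}
Equality holds if $\pi$ works at full rate on jobs of age less than $x$ whenever one is present. LAS does so for every $x$.

Let $g_x(t)=\max\{s\le t:U_x(s-)=0\}$. This is the start of the current \emph{$x$-busy period}, or $t$ if $U_x(t)=0$. It is nonincreasing in $x$.

\begin{lemma}\label{lem:structure}
Under LAS, let $x\in(0,\infty]$ and $g=g_x(t)$.
\begin{itemize}
\item[(a)] A job $i$ present at $t$ has age less than $x$ if and only if $A_i\ge g$. Every job with $v_i>x$ and $g\le A_i\le t$ is present at $t$.
\item[(b)] If $U_x(t)>0$, exactly $q(t)-q(g)+1$ of the jobs present at $t$ have age less than $x$.
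\item[(c)] If $U_x(t)>0$ and $d=\min\{s>t:U_x(s-)=0\}$ is finite, then $q(d)-q(g)$ differs by at most one from $\#\{i:g\le A_i<d,\ v_i>x\}$.
\end{itemize}
\end{lemma}

\begin{proof}
If job $i$ is present at $t$ with age less than $x$, then $U_x(s-)>0$ for all $s\in(A_i,t]$. So $g\le A_i$.

Suppose instead that job $i$ first reaches age $x$ at a time $t'\in(A_i,t]$. It is served at times arbitrarily close to $t'$ from the left, and at those times no job present is younger. Hence $U_x(t'-)=0$ and $g\ge t'>A_i$. This proves both claims in (a).

If $U_x(t)>0$, then exactly one job arrives at $g$. The other $q(g)-1$ jobs present at $g$ have age at least $x$, so they receive no service until the $x$-busy period ends. This gives (b). At time $d$, each job that arrived in $[g,d)$ has age $v_i\wedge x$, and at most one job arrives at $d$. This gives (c).
\end{proof}

For $y\ge0$ and an interval $I$, define the scaled quantities
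\begin{gather*}
X^r_y=\frac1r\sum_{i\le E(r^2\cdot)}v_i\wedge x^r(y)-r\iota,\qquad W^r_y=\Gamma[X_y^r]=\frac{U_{x^r(y)}(r^2\cdot)}r,\\
B^r_y(t)=t-\frac{g_{x^r(y)}(r^2t)}{r^2},\qquad N_y^r(I)=\#\{i:A_i\in r^2I,\ v_i>x^r(y)\}.
\end{gather*}
Note that $X^r_y((t-B_y^r(t))-)=\inf_{s\le t}X^r_y(s)$. Given $T$, put $n_r=\lceil2\lambda Tr^2\rceil$, so that $\PP(E(r^2T)\le n_r)\to1$.

Part (a) of the next lemma is the synchronization property of \cite{BBP}, for our truncation.

\begin{lemma}\label{lem:sync}
Fix $y\ge0$ and $T>0$.
\begin{itemize}
\item[(a)] $\sup_{t\le T}|X^r_y(t)-X^r(t)+yt|\to0$ in probability.
\item[(b)] Suppose that $b_r'\to\infty$ and $\lambda^rr^2\vp(y\eps_r)/b_r'\to\psi<\infty$, possibly along a subsequence. Then $N^r_y(I)/b_r'-\psi|I|\to0$ in probability, uniformly over intervals $I\subset[0,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
For large $r$ the variables $(v_i-x^r(y))^+$ have mean $y\eps_r$. Their second moment tends to $0$, because $x^r(y)\to x_F$ and $\E v^2<\infty$. By Kolmogorov's inequality, their first $n_r$ centered partial sums are uniformly $o(r)$ in probability. Also $E(r^2t)y\eps_r/r\to yt$ uniformly on $[0,T]$, in probability. This proves (a).

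For (b), apply the same argument to the indicators of $\{v_i>x^r(y)\}$. The sum of the first $n_r$ variances is $O(b_r')$, so the centered partial sums are $o(b_r')$.
\end{proof}

Lemma \ref{lem:sync} handles bounded ranges of $y$. The next lemma covers all larger values of $y$ at once.

\begin{lemma}\label{lem:tail}
Assume {\rm(R)} and fix $T$. Let $K\ge4\sup_r|\kappa^r|$ be dyadic. For large $r$, the following holds with probability at least $1-C/K$, where $C$ does not depend on $K$. For every dyadic $y\ge K$ with $\delta:=y\eps_r<\mu$, and every $t<A_{n_r+1}$, we have
\[
U_{\chi(\delta)}(t)\le C\delta^{-1}\log y,
\]
and at most $L_y:=\lceil C\delta^{-2}\log y\rceil$ jobs arrive in $[g_{\chi(\delta)}(t),t]$.
\end{lemma}

\begin{proof}
Fix $y$, and put $x=\chi(\delta)$ and $\xi_l=v_l\wedge x-\tau_{l+1}+\delta/2$. These variables are i.i.d., and
\[
\E\xi_l=-\delta/2+\kappa^r\eps_r\in[-3\delta/4,-\delta/4],\qquad \E\xi_l^2\le C,\qquad \xi_l\le C/\delta .
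\]
The last bound uses Lemma \ref{lem:rv}(b). Recall that $e^w\le1+w+w^2$ for $w\le1$. Hence there is $c_0>0$, independent of $y$ and $r$, such that $\theta=c_0\delta$ satisfies $\E e^{\theta\xi_l}\le1$.

Let $R_0=0$ and $R_j=(R_{j-1}+\xi_j)^+$. Put $f(w)=e^{\theta w}-\theta w$, which is minimal at $0$. Then
\[
\E f\big((w+\xi_j)^+\big)\le\E f(w+\xi_j)\le f(w)+\theta\delta .
\]
So $f(R_j)+\theta\delta(n_r-j)$, $0\le j\le n_r$, is a nonnegative supermartingale. Take $H=3\theta^{-1}\log y$. Since $f(H)\ge y^3/2$ and $\theta\delta n_r\le Cy^2$, the maximal inequality gives
\[
\PP\Big(\max_{j\le n_r}R_j\ge H\Big)\le C/y .
\]
These probabilities sum to at most $C/K$ over dyadic $y\ge K$.

Suppose that $\max_{j\le n_r}R_j<H$, and let $i,\dots,j$ be the jobs that arrive in $[g_x(t),t]$. If $j>i$, then
\[
0<U_x(A_j-)=\sum_{l=i}^{j-1}(v_l\wedge x-\tau_{l+1})\le H-(j-i)\delta/2 .
\]
Thus in all cases $j-i\le2H/\delta$ and $U_x(t)\le H+x$. Since $x\le C/\delta$, both bounds follow.
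\end{proof}

\subsection{Proof of Theorem \ref{thm:las}}\label{sec:pflas}

By \eqref{eq:fclt} and Skorohod's representation theorem, we may place all the queues and $X$ on one probability space so that $X^r\to X$ locally uniformly, almost surely. The law of each individual queue is unchanged. Fix $T$. We show that the distance between $\Z^r(t)$ and $\Z_\gamma(t)$ tends to $0$ in probability, uniformly in $t\le T$. This suffices, since $Q^r$ and $Q_\gamma$ are the total masses.

\emph{Step 1: large marks.} Let $y\ge K$ be dyadic with $\delta=y\eps_r<\mu$. Consider a job present at time $r^2t$ with mark in $(y,2y]$. It has $v_i>x^r(2y)$. By Lemma \ref{lem:structure}(a), it arrived in the current $x^r(y)$-busy period. On the event in Lemma \ref{lem:tail}, all such jobs therefore lie in one block of $L_y$ consecutive indices, provided that $E(r^2T)\le n_r$.

The number of indices in a given block with $v_i>x^r(2y)$ is binomial with mean $L_y\vp(2\delta)$. By Chernoff's bound, it exceeds $2L_y\vp(2\delta)+3\log r$ with probability at most $r^{-3}$. There are at most $n_r$ relevant blocks for each $y$, and $O(\log r)$ values of $y$. Lemma \ref{lem:rv}(b) gives $L_y\vp(2\delta)/b_r\le Cy^{\beta-2}\log y$. Hence, with probability at least $1-C/K-o(1)$,
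\begin{equation}\label{eq:largemarks}
\sup_{t\le T}\Z^r(t)(K,\infty)\le C\sum_{y\ge K\text{ dyadic}}y^{\beta-2}\log y+\frac{C\log^2r}{b_r}.
\end{equation}
The sum tends to $0$ as $K\to\infty$, and the last term tends to $0$ as $r\to\infty$.

\emph{Step 2: bounded marks.} By \eqref{eq:largemarks} and Lemma \ref{lem:limit}, it suffices to compare the two measures on $2$-Lipschitz functions $f$ with $|f|\le1$ that vanish on $[K+1,\infty)$. Fix an integer $N$, and put $\zeta=(K+1)/N$ and $y_k=k\zeta$. Write $o_P(1)$ for terms that tend to $0$ in probability as $r\to\infty$, uniformly in $t\le T$ and $f$, with $K$ and $N$ fixed.

Let $I_k=[t-B^r_{y_k}(t),\,t-B^r_{y_{k+1}}(t))$. By Lemma \ref{lem:structure}(a), the jobs with mark in $(y_k,y_{k+1}]$ are the jobs present that arrived in $r^2I_k$. Among the arrivals in $r^2I_k$, those with $v_i>x^r(y_k)$ are present, and those present have $v_i>x^r(y_{k+1})$. Therefore
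\[
N^r_{y_k}(I_k)\le b_r\,\Z^r(t)(y_k,y_{k+1}]\le N^r_{y_{k+1}}(I_k).
\]
By (R) and Lemma \ref{lem:sync}(b),
\begin{equation}\label{eq:cell}
y_k^\gamma|I_k|-o_P(1)\le\Z^r(t)(y_k,y_{k+1}]\le y_{k+1}^\gamma|I_k|+o_P(1).
\end{equation}

Put $f_k=f(y_k)y_k^\gamma$, so that $f_0=f_N=0$. There is $\omega(\zeta)$, independent of $f$ and tending to $0$ with $\zeta$, such that $|f(y)z^\gamma-f_k|\le\omega(\zeta)$ for all $k<N$ and $y,z\in[y_k,y_{k+1}]$. Since $\sum_k|I_k|\le T$, \eqref{eq:cell} and summation by parts give
\[
\Big|\langle f,\Z^r(t)\rangle-\sum_{k=1}^N(f_k-f_{k-1})B^r_{y_k}(t)\Big|\le T\omega(\zeta)+o_P(1).
\]
By the definition of $\Z_\gamma$, the same bound holds for $\Z_\gamma$ and $B$ in place of $\Z^r$ and $B^r$.

Lemmas \ref{lem:sync}(a) and \ref{lem:sandwich} give, for $1\le k\le N$,
\[
|B^r_{y_k}(t)-B_{y_k}(t)|\le B_{y_{k-1}}(t)-B_{y_{k+1}}(t)+o_P(1).
\]
The differences on the right telescope to at most $2T$. Thus
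\[
|\langle f,\Z^r(t)\rangle-\langle f,\Z_\gamma(t)\rangle|\le4T\omega(\zeta)+o_P(1).
\]
Let $r\to\infty$, then $N\to\infty$, and then $K\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:nec}}\label{sec:pfnec}

The process $q$ jumps by one at $A_1$ and $Q$ is continuous, so $b_r'\to\infty$. As before, we may assume that $(X^r,q(r^2\cdot)/b'_r)\to(X,Q)$ locally uniformly, almost surely. Put $\psi_r(y)=\lambda^rr^2\vp(y\eps_r)/b_r'$.

\emph{Step 1: $\psi_r$ converges.} Fix $t>0$ and $y\ge0$. Let $g_y=t-B_y(t)$, and let $d_y$ be the first zero of $W_y$ after $t$. Almost surely, $g_y<t$ and $g_y$ is the unique minimizer of $X-y\iota$ on $[0,t]$. The event $\{d_y<\infty\}$ has positive probability. On this event, $X-y\iota$ almost surely goes strictly below its value at $g_y$ immediately after $d_y$. By Lemma \ref{lem:sync}(a), the scaled endpoints of the $x^r(y)$-busy period containing $r^2t$ therefore converge in probability to $g_y$ and, on $\{d_y<\infty\}$, to $d_y$.

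Suppose that $\psi_r(y)\to\psi$ along a subsequence. If $\psi<\infty$, Lemmas \ref{lem:structure}(c) and \ref{lem:sync}(b) give
\begin{equation}\label{eq:exc}
Q(d_y)-Q(g_y)=\psi\cdot(d_y-g_y)\qquad\text{almost surely on }\{d_y<\infty\}.
\end{equation}
If $\psi=\infty$, the same argument with $b'_r\psi_r(y)$ in place of $b_r'$ gives $d_y-g_y=0$, which is false. Equation \eqref{eq:exc} determines $\psi$. Hence $\psi_r(y)$ converges to a finite limit $\psi(y)$, which is nondecreasing in $y$.

We have $\psi(0)=0$. As $y\downarrow0$, the same properties of Brownian paths give $(g_y,d_y)\to(g_0,d_0)$ on $\{d_0<\infty\}$. So \eqref{eq:exc} and the continuity of $Q$ imply $\psi(0+)=0$.

\emph{Step 2: $\psi$ is not zero.} Let $y>0$. By Lemma \ref{lem:structure}(b), the number of jobs present at $r^2t$ with age less than $x^r(y)$, divided by $b_r'$, converges to $\Delta_y=Q(t)-Q(g_y)$. By Lemma \ref{lem:structure}(a), this number is at least $N^r_y([t-B^r_y(t),t])$. The other jobs present number at most $N^r_y([0,t])$. Hence, almost surely,
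\begin{equation}\label{eq:dust}
\psi(y)B_y(t)\le\Delta_y,\qquad Q(t)\le\Delta_y+\psi(y)t .
\end{equation}
As $y\to\infty$, we have $g_y\to t$ and so $\Delta_y\to0$. If $\psi$ vanished identically, $Q(t)$ would be $0$ for every $t$. So $\psi(y_0)>0$ at some continuity point $y_0$ of $\psi$.

\emph{Step 3: regular variation.} Since $\vp$ is monotone and $\eps_{r+1}/\eps_r\to1$, we get $\vp(zs)/\vp(s)\to\psi(zy_0)/\psi(y_0)$ as $s\to0$, whenever $zy_0$ is a continuity point of $\psi$. For a positive monotone function, a finite limit of this ratio on a dense set must be a power of $z$ \cite[Section VIII.8, Lemma 1]{Feller}. So $\vp$ is regularly varying with some index $\gamma\in[0,\infty)$, and $\psi(y)=cy^\gamma$ with $c>0$. Since $\psi(0+)=0$, we have $\gamma>0$.

Suppose that $\gamma\ge2$. Then \eqref{eq:dust} gives $y^2B_y(t)\to0$ almost surely, and \eqref{eq:WB} gives $yW_y(t)\to0$. But for large $y$,
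\[
yW_y(t)\ge y\big(X(t)-X(t-y^{-2})\big)-1,
\]
and the right side converges in law to a nondegenerate normal variable. This contradiction proves $\gamma<2$. \qed

\subsection{Proof of Theorem \ref{thm:finite}}\label{sec:pffinite}

Let $\vp_\eta$ be the piecewise linear interpolant of $\check\vp$ at the points $s_k$, with $\vp_\eta(0)=0$. It is convex. On each $[s_{k+1},s_k]$, either $\check\vp$ is affine or it varies by a factor of at most $1+\eta$. Also $\check\vp(s_{k+2})<\check\vp(s_k)/(1+\eta)$ by construction. Hence
\begin{equation}\label{eq:interp}
\check\vp\le\vp_\eta\le(1+\eta)\check\vp,\qquad \vp_\eta(s_k)=\vp(s_k)\le(1+\eta)^{-\lfloor k/2\rfloor}.
\end{equation}
Let $\nu$ be the measure on $[0,\mu)$ for which $\nu[0,s]$ is the right derivative of $\vp_\eta$ at $s$. It is carried by $0$ and the points $s_k$, and $\vp_\eta(s)=\int(s-s')^+\nu(ds')$. Put $h(a)=\nu[0,u(a))$ for $a<x_F$. Define
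\[
\Phi^\pi(t)=\sum_{i\le E(t)}\int_{a_i(t)}^{v_i}h(a)\,da,\qquad \Phi(t)=\int U_{\chi(s)}(t)\,\nu(ds).
\]
Since $s<u(a)$ exactly when $a<\chi(s)$, Fubini's theorem gives $\Phi^\pi=\int U^\pi_{\chi(s)}\,\nu(ds)$. This is the integration by parts step. The policy $\pi_\eta$ gives equality in \eqref{eq:min} at $x_F$ and at every $\chi(s_k)$. Therefore
\begin{equation}\label{eq:Phi}
\Phi^\pi\ge\Phi=\Phi^{\pi_\eta}.
\end{equation}

Next consider the weight $G=\int_a^vh(a')\,da'$ of a job of age $a$, under the law $\PP_a$ of $v$ given $v>a$. Since $u'=-\Fb$ almost everywhere and $\vp(u(a))=\Fb(a)$,
\begin{equation}\label{eq:mean}
\int_a^{x_F}h(a')\Fb(a')\,da'=\vp_\eta(u(a))\le(1+\eta)\Fb(a).
\end{equation}
If $a=\chi(s_k)$, the integral equals $\Fb(a)$, and so $\E_aG=1$.

As in Khas'minskii's lemma, write $G^j/j!$ as an integral over $a<a_1<\dots<a_j<v$, and apply \eqref{eq:mean} to the last variable. This gives $\E_aG^j\le j(1+\eta)\E_aG^{j-1}$ for all $j\ge1$. Consequently
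\begin{align}
\E_ae^{\eta G/(1+\eta)}&\le(1-\eta)^{-1}\le e^{\eta(1+\eta)}&&\text{for every }a,\label{eq:up}\\
\E_ae^{-\eta G}&\le1-\eta+\eta^2(1+\eta)\le e^{-\eta(1-2\eta)}&&\text{for }a=\chi(s_k).\label{eq:down}
\end{align}

At a given arrival or departure epoch of $\pi$, property (B), \eqref{eq:up} and Markov's inequality show that $\Phi^\pi\le(1+\eta)^2q^\pi+2\Lambda/\eta$, except with probability at most $e^{-\Lambda}$. There are at most $2n$ epochs before $A_{n+1}$. Between epochs $q^\pi$ is constant and $\Phi^\pi$ is nonincreasing. By \eqref{eq:Phi}, with probability at least $1-2ne^{-\Lambda}$,
\begin{equation}\label{eq:lower}
\Phi(t)\le(1+\eta)^2q^\pi(t)+2\Lambda/\eta\qquad\text{for all }t<A_{n+1}.
\end{equation}

Now consider $\pi_\eta$. Jobs enter each level in their order of arrival. So at most one job in level $k$ has an age different from $\chi(s_k)$. Let $\bar k=2\lceil2\Lambda/\eta\rceil\le4\Lambda/\eta+2$. By \eqref{eq:interp}, except with probability at most $ne^{-\Lambda}$, the first $n$ jobs occupy only levels below $\bar k$.

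Given $t<A_{n+1}$, let $t'$ be the first epoch after $t$. Let $J$ count the jobs present at $t'$ that arrived before $t'$ and whose age is one of the $\chi(s_k)$. At most one job departs at $t'$, so $J\ge q^{\pi_\eta}(t)-1-\bar k$. The weights of these jobs at time $t'$ sum to at most $\Phi^{\pi_\eta}(t)=\Phi(t)$. By (B) and \eqref{eq:down}, at a given epoch this sum is at least $(1-2\eta)J-\Lambda/\eta$, except with probability at most $e^{-\Lambda}$. There are at most $2n+1$ such epochs. Hence, with probability at least $1-(3n+1)e^{-\Lambda}$,
\begin{equation}\label{eq:upper}
q^{\pi_\eta}(t)\le\frac{\Phi(t)+\Lambda/\eta}{1-2\eta}+\frac{4\Lambda}\eta+3\qquad\text{for all }t<A_{n+1}.
\end{equation}
For $\eta\le1/4$ we have $(1+\eta)^2/(1-2\eta)\le1+9\eta$ and $3\le\Lambda/\eta$. The theorem follows from \eqref{eq:lower} and \eqref{eq:upper}. \qed

\subsection{Proofs of Theorem \ref{thm:opt} and Corollary \ref{cor:srpt}}\label{sec:pfopt}

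\begin{proof}[Proof of Theorem \ref{thm:opt}]
Use the coupling of Section \ref{sec:pflas}, and take $\eta=\eta_r$ in Section \ref{sec:pffinite}. Put $\gamma_*=\gamma\vee1$ and $b_r^*=\lambda^rr^2\check\vp(\eps_r)$. By Lemma \ref{lem:rv}, $b_r^*\sim r/\mb(c^r)$ and $b^*_r\ge cr^{2-\beta}$. We claim that
\begin{equation}\label{eq:Philim}
\sup_{t\le T}\big|\Phi(r^2t)/b_r^*-Q_{\gamma_*}(t)\big|\to0\quad\text{in probability.}
\end{equation}

Let $\psi_r(y)=\vp_{\eta_r}(y\eps_r)/\check\vp(\eps_r)$. Let $\nu_r$ be the measure on $[0,\mu/\eps_r)$ for which $\nu_r[0,y]$ is the right derivative of $\psi_r$ at $y$. A change of variables gives
\[
\Phi(r^2t)/b_r^*=\int W^r_y(t)\,\nu_r(dy).
\]
By \eqref{eq:interp} and Lemma \ref{lem:rv}(c), the convex functions $\psi_r$ converge to $y^{\gamma_*}$. So $\nu_r[0,y]\to\gamma_*y^{\gamma_*-1}=:\nu_\infty[0,y]$ for $y>0$. When $\gamma_*=1$, the measure $\nu_\infty$ is $\delta_0$. By \eqref{eq:WB},
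\[
\int W_y(t)\,\nu_\infty(dy)=Q_{\gamma_*}(t).
\]
The part of this integral over $y>K$ is at most $\Z_{\gamma_*}(t)(K,\infty)$, which is uniformly small by Lemma \ref{lem:limit}.

By Lemma \ref{lem:sync}(a) and monotonicity in $y$, $W_y^r(t)\to W_y(t)$ in probability, uniformly on $[0,K]\times[0,T]$. Also $W_y(t)$ is $T$-Lipschitz in $y$. Hence the integrals over $[0,K]$ converge, uniformly in $t\le T$.

It remains to bound the integral against $\nu_r$ over $y>K$. We work on the event in Lemma \ref{lem:tail}, with $E(r^2T)\le n_r$. Let $\bar y$ be the least dyadic number with $4\bar y\eps_r>\mu$. For dyadic $y\in[K,\bar y)$, convexity and Potter's bound for $\check\vp$ give
\[
\nu_r(y,2y]\le\frac{\psi_r(4y)}{2y}\le Cy^{\beta-1}.
\]
Moreover $W^r_y\le Cy^{-1}\log y$ on $[0,T]$. So $(K,\bar y]$ contributes at most $C\sum y^{\beta-2}\log y$, summed over dyadic $y\ge K$.

For $s>\bar y\eps_r$, evaluate $U_{\chi(s)}$ under LAS. By Lemma \ref{lem:structure}(a), at most $L_{\bar y}\le C\log r$ jobs contribute to it. Each contributes at most $\chi(s)\le(\mu-s)/\vp(\mu/4)$. Since $\int(\mu-s)\,\nu(ds)=\vp_{\eta_r}(\mu)=1$, this range contributes at most $C\log r/b_r^*\to0$. This proves \eqref{eq:Philim}.

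Apply \eqref{eq:lower} and \eqref{eq:upper} with $n=n_r$ and $\Lambda=3\log r$. The exceptional probabilities tend to $0$, and $\Lambda/\eta_r=3\log^2r=o(b_r^*)$. By \eqref{eq:lower} and \eqref{eq:Philim}, all blind policies satisfy
\[
\sup_{t\le T}\big(Q_{\gamma_*}(t)-\overline Q^{r,\pi^r}(t)\big)^+\to0\quad\text{in probability.}
\]
By \eqref{eq:upper}, the reverse bound also holds for $\pi_{\eta_r}$. This proves (a) and (b).

For (c), note that $\overline Q^{r,\rm LAS}=(\mb(c^r)/m(c^r))\,Q^r$. In the present coupling $Q^r\to Q_\gamma$, and $Q_\gamma(t)>0$ almost surely for each $t>0$. If $\gamma>1$, the ratio tends to $1$ by Lemma \ref{lem:rv}(c), so LAS is asymptotically optimal. If $\gamma<1$, then $m(c^r)=\eps_r/\vp(\eps_r)\to0$ while $\mb(c^r)\ge\mu$, so it is not. If $\gamma=1$, then $Q^r$ and $\overline Q^{r,*}$ have the same limit. So LAS is asymptotically optimal exactly when the ratio tends to $1$.
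\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:srpt}]
The claims about LAS follow from Lemma \ref{lem:rv}(a) and Theorems \ref{thm:las} and \ref{thm:opt}. Put $p=\alpha-1$, and define $\hat c^r$ by $r\,\E[v;v>\hat c^r]=1$. Under the stated assumptions, \cite[Theorem 2]{BBP} asserts that
\[
\frac{\hat c^r}r\,q^{\rm SRPT}(r^2\cdot)\Rightarrow\int_0^\infty x^{-2}W_{\lambda x^{-p}}(\cdot)\,dx .
\]
Substitute $y=\lambda x^{-p}$, and use $\gamma-1=1/p$ and \eqref{eq:WB}. The limit becomes $\lambda^{-1/p}\gamma^{-1}Q_\gamma$.

By Karamata's theorem, $m(x)\sim x/p$ and $\E[v;v>x]\sim\alpha u(x)$. Thus $u(c^r)/u(\hat c^r)\to\alpha/\lambda$, and so $m(c^r)/\hat c^r\to p^{-1}(\lambda/\alpha)^{1/p}$. Since $p\gamma=\alpha$, the product of the two constants is $\alpha^{-1-1/p}=\alpha^{-\alpha/(\alpha-1)}$.
\end{proof}

\end{document}
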